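# A necessary and sufficient condition in the invariance principle for linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partial sums of linear processes with square summable coefficients and dependent innovations. For each regularly varying normalization $v_n$, of any index $H\in(0,1]$, we find the exact condition under which the weak invariance principle holds for all coefficients having that normalization. The condition bears on the sum $Q$ of the quantile functions of the martingale projections of the innovations. It weakens the hypotheses of Dedecker, Merlevède and Peligrad for every $H$. In the Brownian case $v_n^2\sim n$, it reads $\int_0^1u^{-1}(\int_0^uQ^2)^{1/2}du<\infty$. Necessity is proved with ergodic martingale differences of prescribed law whose volatility reacts to past signs at many scales.

**Keywords:** fractional Brownian motion; invariance principles; linear processes; martingale differences; maximal inequalities; quantile functions.

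## 1. Introduction and notation

Let $T$ be an invertible, bimeasurable, measure-preserving map of a probability space, with invariant $\sigma$-algebra $\mathcal I$. Fix a $\sigma$-algebra $\mathcal F_0\subseteq T^{-1}\mathcal F_0$, and put $\mathcal F_j=T^{-j}\mathcal F_0$ and $P_j(Y)=\mathbf E(Y|\mathcal F_j)-\mathbf E(Y|\mathcal F_{j-1})$. The *innovations* are $\xi_k=\xi_0\circ T^k$, where $\xi_0\in\mathbf L^2$ is regular, that is, $\xi_0=\sum_jP_j(\xi_0)$. A *filter* is a non-zero sequence $a\in\ell^2(\mathbf Z)$. It is *causal* if $a_i=0$ for $i<0$. Set
$$X_k=\sum_{i\in\mathbf Z}a_i\xi_{k-i},\qquad S_n=\sum_{k=1}^nX_k,\qquad v_n^2=\sum_{j\in\mathbf Z}(a_{1-j}+\dots+a_{n-j})^2 .$$
We write $S_n(a,\xi)$ and $v_n(a)$ when necessary. Our standing assumption is that, for some $H\in(0,1]$,
$$v_{[nt]}/v_n\to t^H\qquad\text{for all }t\in(0,1].\tag{1}$$
We say that *the invariance principle holds* if $\{v_n^{-1}S_{[nt]},t\in[0,1]\}$ converges in distribution in $D([0,1])$ to $\sqrt\eta\,W_H$. Here $\eta=\sum_k\mathbf E(\xi_0\xi_k|\mathcal I)$, and $W_H$ is a standard fractional Brownian motion of index $H$, independent of $\eta$.

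For i.i.d. innovations, the problem goes back to Davydov [3], and a second moment suffices when $H>1/2$ [9]. For dependent innovations, Peligrad and Utev [12] proved the central limit theorem, and Wu and Shao [15] proved the invariance principle for fractional filters. Arbitrary filters were treated by Dedecker, Merlevède and Peligrad [4, Theorems 3.1 and 3.2]. They showed that the finite-dimensional distributions converge under (1) and Hannan's condition $\sum_j\|P_0(\xi_j)\|_2<\infty$ [7]. They obtained the invariance principle, together with $\mathbf E\max_{k\le n}S_k^2\le Cv_n^2$, if
$$\sum_{j\in\mathbf Z}\|P_0(\xi_j)\|_q<\infty,\qquad\text{where }\begin{cases}q=2&\text{if }H>1/2,\\ q>1/H&\text{if }H\le1/2.\end{cases}\tag{2}$$

When $H\le1/2$, something more than a second moment is needed. Johansen and Nielsen [8] gave necessary moment conditions for fractional processes, and counterexamples at $H=1/2$ appear in [11, 13, 16]. At this critical index, [4, Section 3.2] relaxes (2) only for filters with a special structure.

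We determine the exact condition for every sequence $(v_n)$. The quantile function of a variable $Y$ is $Q_Y(u)=\inf\{t\ge0:\mathbf P(|Y|>t)\le u\}$. Put
$$Q_j=Q_{P_0(\xi_j)},\qquad Q=\sum_{j\in\mathbf Z}Q_j,\qquad \bar Q(u)=\Big(\frac1u\int_0^uQ^2(s)\,ds\Big)^{1/2}.$$
For martingale differences, $Q=Q_{\xi_0}$. The condition is
$$Q(1/n)=o(v_n)\qquad\text{and}\qquad\lim_{M\to\infty}\limsup_{n\to\infty}\frac1{v_n}\sum_{M\le k\le n/M}\frac{v_k}{k}\,\bar Q\Big(\frac kn\Big)=0.\tag{C}$$
It includes the requirement $Q\in\mathbf L^2(0,1)$.

Theorem 3.1 shows that (C) is sufficient. Theorem 3.2 shows that it is necessary if the conclusion is to hold for all filters with normalization $v_n$. Theorem 3.3 gives counterexamples in which the law of every $|P_0(\xi_j)|$ is prescribed. Necessity always refers to this class of filters. A particular filter may need less [4, Comments 3.1 and 3.2], and we do not give a criterion for each individual filter.

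The sufficiency proof combines dyadic chaining, as in [4, 14], with truncation at quantiles, in the spirit of [5]. In the necessity proof, nested bursts of volatility are reminiscent of Giraudo's counterexample in Hölder spaces [6]. Here their positions are chosen adaptively, by a bisection similar to those used for lower bounds in online learning [10].

Section 2 contains the moment inequalities, Section 3 the main results, and Section 4 an application. The proofs are in Section 5.

## 2. Moment and maximal inequalities

**Proposition 2.1.** *Let $(g_j)_{j\in\mathbf Z}$ be $\mathcal F_0$-measurable variables such that $G=\sum_jQ_{g_j}\in\mathbf L^2(0,1)$. Let $Y_k=\sum_jP_0(g_j)\circ T^{k-j}$. For $c\in\ell^2$ and $p>2$,*
$$\Big\|\sum_kc_kY_k\Big\|_2\le\|c\|_2\|G\|_2,\qquad\Big\|\sum_kc_kY_k\Big\|_p\le C_p\|c\|_2\int_0^1G(s)s^{1/p-1}ds .$$

The choice $g_j=P_0(\xi_j)$ gives $Y_k=\xi_k$. So $X_k$ is well defined for every filter as soon as $Q\in\mathbf L^2$.

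For $i\ge0$ and a fixed $p>2$, write
$$q_i=\bar Q(2^{-i}),\qquad q_i^*=\sum_{h=0}^i2^{(i-h)/p}q_h .$$

**Proposition 2.2.** *If $Q\in\mathbf L^2$, then for all $c\in\ell^2$ and all integers $t_1,\dots,t_{2^i}$,*
$$\Big\|\max_{m\le2^i}\Big|\sum_kc_{k-t_m}\xi_k\Big|\Big\|_2\le C_p\|c\|_2\,q_i^* .$$

**Corollary 2.1.** *Under (1), there is a constant $C$, depending only on $(v_n)$, such that*
$$\Big\|\max_{k\le n}|S_k|\Big\|_2\le C\sum_{k=1}^n\frac{v_k}{k}\,\bar Q\Big(\frac kn\Big).$$

## 3. Invariance principle for linear processes

### 3.1. The necessary and sufficient condition

**Theorem 3.1.** *Under (1) and (C), the invariance principle holds and $\mathbf E\max_{k\le n}S_k^2\le Cv_n^2$.*

**Remark 3.1.** Condition (2) implies (C). Indeed, $\|Q\|_q\le\sum_j\|P_0(\xi_j)\|_q$ and $\bar Q(u)\le u^{-1/q}\|Q\|_q$, with $1/q<H$, so the Potter bounds (5) below apply. In particular, for $H>1/2$, condition (C) is equivalent to $Q\in\mathbf L^2$.

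**Theorem 3.2.** *Let $(v_n)$ be the normalization of a filter satisfying (1), and let $Q\in\mathbf L^2(0,1)$ be a quantile function. The following are equivalent.*

*(a) Condition (C) holds.*

*(b) The invariance principle holds for every filter $a$ with $v_n(a)\sim v_n$ and all innovations with $\sum_jQ_{P_0(\xi_j)}\le Q$.*

*(c) The invariance principle holds for every causal filter $a$ with $v_n(a)\sim v_n$ and every ergodic sequence of martingale differences with a symmetric law and $Q_{\xi_0}=Q$.*

As shown in Section 5.2, (C) implies
$$\int_0^1u^{H-1}\bar Q(u)\,du<\infty.\tag{3}$$
When (3) fails, a negligible change of any given filter destroys the invariance principle.

**Theorem 3.3.** *Let $a$ satisfy (1). Let $(Q_j)_{j\in\mathbf Z}$ be quantile functions with $\sum_j\|Q_j\|_2^2<\infty$, and assume that $Q=\sum_jQ_j$ violates (3). There are ergodic innovations with $Q_{P_0(\xi_j)}=Q_j$ for all $j$ such that:*

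*(i) if $Q\in\mathbf L^2$, the invariance principle fails for $a+e$, for some causal filter $e$ with $v_n(e)=o(v_n)$;*

*(ii) if $Q\notin\mathbf L^2$, either the series $X_k$ do not converge in probability, or $(S_n/v_n)$ is not tight.*

**Corollary 3.1.** *Assume (1). If $H\le1/2$, assume also that $v_k/k^H\le Cv_n/n^H$ for $k\le n$. Let $(Q_j)$ be quantile functions with $\sum_j\|Q_j\|_2^2<\infty$. The invariance principle holds for all filters with $v_n(a)\sim v_n$ and all innovations with $Q_{P_0(\xi_j)}=Q_j$ if and only if $Q=\sum_jQ_j$ satisfies*
$$\begin{cases}\displaystyle\int_0^1Q^2(u)\,du<\infty&\text{when }H>1/2,\\[2mm]\displaystyle\int_0^1\frac1u\Big(\int_0^uQ^2(s)\,ds\Big)^{1/2}du<\infty&\text{when }H=1/2,\\[2mm]\displaystyle\int_0^1u^{H-1}Q(u)\,du<\infty&\text{when }H<1/2.\end{cases}\tag{4}$$

**Example 1.** Take $Q_j=j^{-1}2^{j/2}\mathbf 1_{(0,2^{-j})}$ for $j\ge1$, and $Q_j=0$ otherwise. Then $\sum_j\|Q_j\|_2=\infty$, but $\|Q\|_2^2=\sum_{j,k}2^{-|j-k|/2}/(jk)<\infty$. So for $H>1/2$, condition (C) is strictly weaker than Hannan's condition. For adapted innovations, the one-dimensional central limit theorem under $Q\in\mathbf L^2$ can also be deduced from [12, Theorem 1].

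### 3.2. Convergence to a mixture of Brownian motions

At the critical index, the threshold lies on an iterated logarithmic scale. Put
$$\psi_\gamma(x)=x^2\log^2(e+x)\,\big(\log\log(e^e+x)\big)^\gamma .$$

**Corollary 3.2.** *Let $H=1/2$, and assume that $v_k^2/k\le Cv_n^2/n$ for $k\le n$. If $\int_0^1\psi_\gamma(Q(u))\,du<\infty$ for some $\gamma>1$, the invariance principle holds.*

*The value $\gamma=1$ is not enough. There are ergodic martingale differences with $\mathbf E\psi_1(|\xi_0|)<\infty$, and a causal filter, for which $\|S_n-(\xi_1+\dots+\xi_n)\|_2=o(\sqrt n)$ and the invariance principle fails.*

**Remark 3.2.** Theorem 3.3(a) of [4] assumes Hannan's condition in the Orlicz space of $x^2\log^\alpha(1+x^2)$, with $\alpha>2$, and imposes structural conditions on the filter. Corollary 3.2 weakens the first assumption and replaces the second by a condition on $v_n$ alone.

**Example 2.** A decreasing slowly varying factor can change the threshold. Let $v_n^2\sim n(\log n)^{-\gamma}$ with $\gamma>0$, and let $Q(u)=u^{-1/2}|\log u|^{-\tau}$ near $0$, with $\tau>1/2$. The quantity $\Lambda(L,N)$ defined in (6) below has order
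$$N^{\gamma/2}\sum_{l=L}^{N-L}l^{-\gamma/2}(N-l)^{1/2-\tau}.$$
Splitting the sum at $N/2$ shows that (C) holds if and only if $\tau>3/2$ and $\tau\ge(\gamma+1)/2$.

## 4. Application to isotonic regression

Consider $y_k=\phi(k/n)+X_k$, $1\le k\le n$, with $\phi$ non-decreasing, and let $\hat\phi_n$ be the isotonic least squares estimator. Lemma 4.1 of [4] derives its limit law from exactly the two conclusions of Theorem 3.1. We therefore obtain the following.

**Corollary 4.1.** *Assume (1) with $H<1$, (C), and $\eta>0$ a.s. Let $h_n\to0$ satisfy $nh_n\to\infty$ and $v_{[nh_n]}\sim nh_n^2$. If $t\in(0,1)$ and $\phi'(t)>0$, then*
$$h_n^{-1}\big(\hat\phi_n(t)-\phi(t)\big)\Longrightarrow2\Big(\frac{\phi'(t)}2\Big)^{\frac{1-H}{2-H}}\eta^{\frac1{4-2H}}\operatorname*{argmin}_{s\in\mathbf R}\{B_H(s)+s^2\},$$
*where $B_H$ is a standard two-sided fractional Brownian motion independent of $\eta$.*

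## 5. Proofs

We use the Hardy–Littlewood inequality $\mathbf E|YZ|\le\int_0^1Q_YQ_Z$. We also use the Potter bounds [2]: for every $\epsilon>0$,
$$C^{-1}(k/n)^{H+\epsilon}\le v_k/v_n\le C(k/n)^{H-\epsilon},\qquad1\le k\le n.\tag{5}$$
The function $\bar Q$ is non-increasing and $\sqrt u\,\bar Q(u)$ is non-decreasing. Grouping terms in dyadic blocks, the second part of (C) is therefore equivalent to
$$\lim_{L\to\infty}\limsup_{N\to\infty}\Lambda(L,N)=0,\qquad\text{where }\Lambda(L,N)=\frac1{v_{2^N}}\sum_{l=L}^{N-L}v_{2^l}\,q_{N-l}.\tag{6}$$
Likewise, (3) is equivalent to $\sum_i2^{-iH}q_i<\infty$.

### 5.1. Proofs of the results of Section 2

*Proof of Proposition 2.1.* We may assume that $c$ has finite support. Let $D=\sum_j|g_j|$. The Hardy–Littlewood inequality gives $\|D\|_2\le\|G\|_2$. We have
$$\sum_kc_kY_k=\sum_iP_0\Big(\sum_jc_{i+j}g_j\Big)\circ T^i,$$
and the terms on the right are orthogonal. By the Cauchy–Schwarz inequality,
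$$\Big\|\sum_kc_kY_k\Big\|_2^2\le\sum_i\mathbf E\Big(D\sum_jc_{i+j}^2|g_j|\Big)=\|c\|_2^2\,\|D\|_2^2 .$$

For fixed $j$, the variables $P_0(g_j)\circ T^{k-j}$ are martingale differences. The Burkholder and Minkowski inequalities then bound the $\mathbf L^p$ norm by $C_p\|c\|_2\sum_j\|g_j\|_p$. Finally, applying Minkowski's inequality to the level sets of $|g|$ gives $\|g\|_p\le p^{-1}\int_0^1Q_g(s)s^{1/p-1}ds$. ∎

*Proof of Proposition 2.2.* The case $i=0$ is Proposition 2.1. For $i\ge1$, put $u=2^{-i}$ and
$$g_j'=P_0(\xi_j)\mathbf 1_{\{|P_0(\xi_j)|>Q_j(u)\}},\qquad g_j''=P_0(\xi_j)-g_j' .$$
Then $\xi_k=Y_k'+Y_k''$, where $Y'$ and $Y''$ are the sequences associated with $g'$ and $g''$ in Proposition 2.1. Moreover,
$$\sum_jQ_{g_j'}\le Q\mathbf 1_{(0,u)},\qquad\sum_jQ_{g_j''}(s)\le Q(s\vee u).$$
We bound the maximum by the $\ell^2$ norm for $Y'$ and by the $\ell^p$ norm for $Y''$. This gives the bound
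$$\|c\|_2\Big(q_i+C_p2^{i/p}\int_0^1Q(s\vee u)s^{1/p-1}ds\Big)\le C_p'\|c\|_2\,q_i^* .\qquad∎$$

*Proof of Corollary 2.1.* Fix $p>\max(2,1/H)$ and $0<\gamma<H-1/p$. For $0\le l\le N$, let
$$\Delta_l=\max_{1\le m\le2^{N-l}}|S_{m2^l}-S_{(m-1)2^l}|.$$
Proposition 2.2 gives $\|\Delta_l\|_2\le Cv_{2^l}q^*_{N-l}$. By (5), the coefficient of $q_h$ in $\sum_{l=L}^{N-L}v_{2^l}q^*_{N-l}$ is
$$\sum_{l=L}^{N-\max(h,L)}v_{2^l}2^{(N-h-l)/p}\le Cv_{2^{N-h}}2^{-\gamma(L-h)^+}.$$
Hence, for $0\le L\le N/2$,
$$\frac1{v_{2^N}}\sum_{l=L}^{N-L}v_{2^l}q^*_{N-l}\le C\Lambda(L,N)+C\sum_{h<L}2^{-\gamma(L-h)}\frac{v_{2^{N-h}}}{v_{2^N}}q_h.\tag{7}$$
Binary expansion gives $\max_{k\le2^N}|S_k|\le\sum_{l=0}^N\Delta_l$. Taking $L=0$, we obtain
$$\Big\|\max_{k\le2^N}|S_k|\Big\|_2\le Cv_{2^N}\Lambda(0,N).\tag{8}$$
This is the dyadic form of the corollary. ∎

### 5.2. Proof of Theorem 3.1

*The maximal inequality.* Choose $L$ with $\limsup_N\Lambda(L,N)<\infty$. Fatou's lemma gives $\sum_{i\ge L}2^{-iH}q_i<\infty$, which is (3). In $\Lambda(0,N)$, the terms with $l>N-L$ are bounded. Each term with $l<L$ is at most a constant times the term with $l=L$. So $\Lambda(0,N)$ is bounded, and (8) gives the maximal inequality. The term $l=0$ in (7) also shows that
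$$q_N^*=O(v_{2^N}).\tag{9}$$

*Single increments.* We show that
$$v_n^{-1}\max_{k\le n}|X_k|\to0\quad\text{in }\mathbf L^1.\tag{10}$$
Partition the space into events $A_1,\dots,A_n$ according to where $\max_{k\le n}|\xi_k|$ is attained. Since $|\xi_k|\le\sum_j|P_0(\xi_j)|\circ T^{k-j}$, concavity gives
$$\mathbf E\max_{k\le n}|\xi_k|\le\sum_{k=1}^n\int_0^{\mathbf P(A_k)}Q\le n\int_0^{1/n}Q .$$
If $H>1/2$, the right side is at most $\sqrt n\|Q\|_2=o(v_n)$. If $H\le1/2$, it is at most $\sum_{i\ge1}2^{-i}Q(2^{-i}/n)$, which is $o(v_n)$ by the first part of (C) and (5).

This proves (10), with the same sequence $(v_n)$, when $a$ is replaced by a finitely supported sequence $a'$. By Proposition 2.2 and (9), the remainder $a-a'$ contributes at most $C\|a-a'\|_2$, uniformly in $n$. This proves (10).

*Tightness.* If $0\le k,k'\le2^N$ and $|k-k'|\le2^{N-L}$, binary expansion gives
$$|S_k-S_{k'}|\le2^{L+1}\max_{i\le2^N}|X_i|+3\sum_{l=L}^{N-L}\Delta_l .$$
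Divide by $v_{2^N}$ and let $N\to\infty$. By (7) and (10), the upper limit of the expectation of the right side is at most
$$C\limsup_N\Lambda(L,N)+C\sum_{h<L}2^{-\gamma(L-h)}2^{-hH}q_h .$$
This tends to $0$ as $L\to\infty$, by (6) and (3). Since $v_n\asymp v_{2^N}$ for $2^{N-1}<n\le2^N$, tightness follows from [1, Theorem 15.5].

*Finite-dimensional distributions.* This step uses only $Q\in\mathbf L^2$. We first identify $\eta$. By the ergodic theorem for $T^{-1}$, the variable $\mathbf E(Y|\mathcal I)$ is $\mathcal F_{-\infty}$-measurable whenever $Y$ is integrable and measurable for some $\mathcal F_m$. It follows that $\mathbf E(P_i(\xi_0)P_j(\xi_k)|\mathcal I)=0$ for $i\ne j$. Therefore
$$\eta=\sum_{k,j}\mathbf E\big(P_0(\xi_j)P_0(\xi_{j+k})\,\big|\,\mathcal I\big)=\mathbf E\Big(\Big(\sum_jP_0(\xi_j)\Big)^2\,\Big|\,\mathcal I\Big),$$
and the double series converges absolutely in $\mathbf L^1$.

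The innovations $\xi_k^J=\sum_{|j|\le J}P_{k-j}(\xi_k)$ satisfy Hannan's condition. By the result of [4] recalled in Section 1, the finite-dimensional distributions for $\xi^J$ converge to those of $\sqrt{\eta_J}W_H$. The formula above shows that $\eta_J\to\eta$ in $\mathbf L^1$. By Proposition 2.1,
$$\|S_k(a,\xi)-S_k(a,\xi^J)\|_2\le v_k\Big\|\sum_{|j|>J}Q_j\Big\|_2 .$$
The last norm tends to $0$, and [1, Theorem 4.2] completes the proof. ∎

### 5.3. The basic construction

In Sections 5.3 and 5.4, $H\le1/2$, the sequence $(v_n)$ and the quantile functions $Q_j$ are given, and $Q=\sum_jQ_j\in\mathbf L^2$. We consider two cases:

- **(A)** $Q_j=0$ for $j\ne0$, and (6) fails;
- **(B)** (3) fails.

Let $\omega$ be a uniformly distributed $2$-adic integer. Let $\varepsilon_i,\theta_i,\theta_i'$, $i\in\mathbf Z$, be independent of each other and of $\omega$. The $\varepsilon_i$ are symmetric signs, and $\theta_i,\theta_i'$ are uniform on $(0,1)$. The map $T$ adds $1$ to $\omega$ and shifts the other coordinates. It is ergodic, as the product of an ergodic rotation and a Bernoulli shift. Let $\mathcal F_0$ be generated by $\omega$ and the coordinates with index $i\le0$.

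Fix an even Lipschitz function $\varphi:\mathbf R\to[-1,1]$ such that
$$\varphi=1\text{ on }[0,2],\qquad\varphi=-1\text{ on }[3,10],\qquad\varphi=0\text{ on }[11,\infty).$$
A *bump* of width $m\in\mathbf N$, centre $o\in\mathbf Z$ and amplitude $\lambda$ is the sequence $x\mapsto\lambda\varphi((x-o)/m)$. The *mass at width $m$* of a family of bumps is the sum of $\lambda^2$ over its bumps of width $m$.

Write $(\nabla b)_i=b_i-b_{i-1}$, $Q_j(\infty)=0$, and
$$w(y;n,\delta)=\max\{|y_k-y_{k'}|:0\le k,k'\le n,\ |k-k'|\le\delta n\}.$$
For finitely supported $b$, we have $S_k(\nabla b,\xi)=(b*\xi)_k-(b*\xi)_0$.

**Proposition 5.1.** *In each case there is $c>0$ with the following property. For every $M=2^L\ge128$, there are integers $n\ge M$ and $J\ge0$, a number $u\in(0,1/M)$, a finite sum $b$ of bumps, and variables $V_i=V_0\circ T^i$ such that:*

*(i) The bumps have distinct centres in $n\mathbf Z$ and widths in $[M,2n/M)$. The mass at width $m$ is at most $\kappa^2v_m^2/m^2$, where $\kappa=1$ in case (A) and $\kappa=1/M$ in case (B).*

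*(ii) $V_0$ is a function of $\omega$, $\theta_0$ and $(\varepsilon_i,\theta_i)_{i<0}$, with values in $(u,1/M)\cup\{\infty\}$. Moreover, $\mathbf P(V_0\in A)\le|A|$ for all Borel sets $A\subset(0,1)$.*

*(iii) With $\xi_k^*=\sum_{|j|\le J}\varepsilon_{k-j}Q_j(V_{k-j})$,*
$$\mathbf P\big(w(S(\nabla b,\xi^*);3n,11/M)>cv_n\big)\ge c.$$

The idea is to cut time into rows of length $n$ and to pack the largest innovations of each row next to one point, the focus. The focus is moved at each scale according to the signs already observed. This makes the contributions of all scales positive on average.

*Proof.* **Step 1: the scales.** We choose powers of two $n$ and $m_1>\dots>m_R$, with $m_r\in[M,n/M]$ and $m_{r+1}=m_r/16$, together with $u$ and $J$. Writing $F=\mathbf 1_{(u,1)}\sum_{|j|\le J}Q_j$, we require
$$\kappa\sum_{r=1}^Rv_{m_r}\bar Q(m_r/n)\ge c_0v_n,\qquad\int_0^{m_r/n}F^2\ge\frac14\int_0^{m_r/n}Q^2\quad(r\le R),\tag{11}$$
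where $c_0>0$ does not depend on $M$.

In case (A), there is $c_0>0$ such that $\limsup_N\Lambda(L,N)>4c_0$ for every $L$. Take $n=2^N$ with $\Lambda(L,N)>4c_0$, and keep the residue class of $l$ modulo $4$ with the largest sum. Then take $J=0$ and $u$ small.

In case (B), first fix the ratios $m_r/n=2^{-i_r}\le1/M$ so that $\sum_r2^{-i_rH}q_{i_r}>M$. Next fix $u$ and $J$ by monotone convergence. By (1), the requirements then hold with $c_0=1$ for all large $n$. We fix $n$ in Step 5.

Let $\Sigma_r$ be distributed as $\sum_{0\le y<m_r}\varepsilon_yF((y+\theta_y)/n)$. Its variance $\tau_r^2=n\int_0^{m_r/n}F^2$ satisfies
$$\tfrac14m_r\bar Q(m_r/n)^2\le\tau_r^2\le m_r\bar Q(m_r/n)^2 .$$
Choose powers of two $p_R<\dots<p_1<p_0$ with $p_r\ge m_r$ and $p_{r-1}\ge6Rp_r$ for $1\le r\le R$. By the central limit theorem, we may also require that the sum of $p_r$ independent copies of $\Sigma_r$ has $\mathbf L^1$ norm at least $\frac12\sqrt{p_r}\,\tau_r$.

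**Step 2: the sequence $b$.** For $p_r<j\le3p_r$, choose a width $m(j)\in[m_r,2m_r)$, each width being used $2p_r/m_r$ times. Put
$$b_x=\sum_{r=1}^R\lambda_r\sum_{p_r<j\le3p_r}\varphi\Big(\frac{x-jn}{m(j)}\Big),\qquad\lambda_r^2=\frac{\kappa^2m_r}{2p_r}\min_{m_r\le m<2m_r}\frac{v_m^2}{m^2}.$$
Then (i) holds. Set $B_r=\lambda_r\sqrt{p_rm_r}\,\bar Q(m_r/n)$ and $B=\sum_rB_r$. By (5) and (11), $B\ge c_1v_n$, where $c_1>0$ does not depend on $M$.

**Step 3: the variables $V_i$.** A *row* is a block of $n$ consecutive times starting at a time $i$ with $\omega+i\equiv0\pmod n$. For $0\le r\le R$, an *$r$-period* is a block of $p_r$ consecutive rows starting at a time $i$ with $\omega+i\equiv0\pmod{np_r}$. These partitions are nested. Number the rows so that row $s$ starts at $t_s=t_0+sn$, where $t_0\in[n,2n)$.

Within each $0$-period, we define signs $\sigma_r(s)$, $1\le r\le R$, and variables $g_{s,y}$, $0\le y<m_1$, row by row. Given the signs of row $s$, its *focus* is
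$$f_s=\sum_{r=1}^R8m_r\mathbf 1_{\{\sigma_r(s)=-1\}}\in[0,9m_1].$$
For $i=t_s+f_s+y$ with $0\le y<m_1$, put
$$g_{s,y}=\varepsilon_iF\big((y+\theta_i)/n\big),$$
and put $V_i=(y+\theta_i)/n$ if this number exceeds $u$. At all other times of the row, put $V_i=\infty$. Write $\Sigma_r(s)=\sum_{y<m_r}g_{s,y}$.

The sign $\sigma_r$ is constant on each $r$-period, and equals $1$ on the first two $r$-periods of each $0$-period. If $\Pi$ is a later $r$-period and $\Pi'$ is the $r$-period two places before it, we set
$$\sigma_r(\Pi)=\sigma_r(\Pi')\operatorname{sgn}\Big(\sum_{s\in\Pi'}\Sigma_r(s)\Big),\qquad\operatorname{sgn}0=1.\tag{12}$$

These rules commute with $T$, and $f_s$ depends only on $\omega$ and on earlier rows. Each $y$ is used once per row, so stationarity gives $\mathbf P(V_0\in A)=|A\cap(u,m_1/n)|$. Thus (ii) holds.

Conditionally on $\omega$, the $g_{s,y}$ are independent and centred, and $g_{s,y}$ has the law of $\varepsilon_0F((y+\theta_0)/n)$. Moreover, $\sigma_r$ depends only on the $g_{s,y}$ with $y<m_r$.

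**Step 4: a large oscillation.** Let $d_i=\varepsilon_iF(V_i)$, with $F(\infty)=0$, and let $Y=b*d$. Since $n\ge128m_1$, for $-22m_1\le x\le9m_1$ the bump centred at $jn$ meets only the non-zero $d_i$ of row $-j$. Therefore
$$Y_{t_0+x}=\sum_{r=1}^R\lambda_r\sum_{p_r<j\le3p_r}\ \sum_{0\le y<m_1}\varphi\Big(\frac{x-f_{-j}-y}{m(j)}\Big)g_{-j,y}.\tag{13}$$
In particular, $Y_{t_0-22m_1}=0$. We now take $x=f_0$. Split the $r$th term of (13) as $Z_r'+Z_r''$, according to whether $y<m_r$ or $y\ge m_r$.

Call $\omega$ *good* if, for each $r\le R$, the rows $-3p_r,\dots,0$ lie in a single $(r-1)$-period. This has probability at least $1-\sum_r3p_r/p_{r-1}\ge1/2$. Fix a good $\omega$. Expectations and norms in this step are conditional on it.

For $p_r<j\le3p_r$, the signs with index less than $r$ agree in rows $0$ and $-j$. The signs with index greater than $r$ change the focus by at most $8m_r/15$. So, for $y<m_r$, the number $f_0-f_{-j}-y$ is within $2m_r$ of $0$ when $\sigma_r(0)=\sigma_r(-j)$, and within $2m_r$ of $\pm8m_r$ otherwise. By the choice of $\varphi$,
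$$Z_r'=\lambda_r\sum_{p_r<j\le3p_r}\sigma_r(0)\sigma_r(-j)\Sigma_r(-j).$$

Let $\Pi_0$ be the $r$-period containing row $0$, and let $\Pi_{-1},\Pi_{-2},\Pi_{-3}$ be the preceding ones. The rows in the last sum consist of all of $\Pi_{-2}$ and of parts of $\Pi_{-1}$ and $\Pi_{-3}$. By (12), the contribution of $\Pi_{-2}$ is
$$\lambda_r\Big|\sum_{s\in\Pi_{-2}}\Sigma_r(s)\Big|.$$
For $k=1,3$, the sign $\sigma_r(\Pi_0)\sigma_r(\Pi_{-k})$ does not depend on the $g_{s,y}$ with $s\in\Pi_{-k}$, again by (12). So the other two contributions are centred. It follows that
$$\mathbf EZ_r'\ge\tfrac12\lambda_r\sqrt{p_r}\,\tau_r\ge B_r/4,\qquad\|Z_r'\|_2\le3B_r .$$

The coefficients in $Z_r''$ depend only on $\sigma_r,\dots,\sigma_R$. They are therefore independent of the family $(g_{s,y})_{y\ge m_r}$. They are bounded by $\lambda_r$ and vanish for $y\ge31m_r$. Hence $\mathbf EZ_r''=0$ and
$$\|Z_r''\|_2^2\le2p_r\lambda_r^2\,n\int_0^{31m_r/n}Q^2\le62B_r^2 .$$

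Summing over $r$, the variable $Z=Y_{t_0+f_0}$ satisfies $\mathbf EZ\ge B/4$ and $\|Z\|_2\le11B$. Since
$$\mathbf EZ\le B/8+\|Z\|_2\,\mathbf P(Z>B/8)^{1/2},$$
we get $\mathbf P(Z>B/8)\ge88^{-2}$. The times $t_0-22m_1$ and $t_0+f_0$ lie in $[0,3n]$, at distance at most $31n/M$. Integrating over $\omega$, we obtain
$$\mathbf P\big(w(Y;3n,11/M)>c_1v_n/8\big)\ge88^{-2}/2.\tag{14}$$

**Step 5: from $d$ to $\xi^*$.** In case (A), $\xi^*=d$ and (iii) follows. In case (B),
$$(b*\xi^*)_k-Y_k=\sum_{|j|\le J}\sum_i(b_{k-j-i}-b_{k-i})\,\varepsilon_iQ_j(V_i).$$
By (ii) and orthogonality, this has $\mathbf L^2$ norm at most $J(J+1)\|\nabla b\|_2\|Q\|_2$. The integer $J$ and the ratios $m_r/n$ were fixed before $n$. Whatever the values of the $p_r$, we have
$$\|\nabla b\|_2^2\le C\sum_rv_{m_r}^2/m_r^2=O(v_n^2/n^2).$$
Thus $\|\max_{0\le k\le3n}|(b*\xi^*)_k-Y_k|\|_2=O(v_n/\sqrt n)$. For $n$ large, (14) gives (iii) with $c=\min(c_1/16,\,88^{-2}/4)$. ∎

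### 5.4. Assembling the blocks

We show that, in cases (A) and (B), the invariance principle fails for suitable innovations with $Q_{P_0(\xi_j)}=Q_j$ for all $j$, and a suitable filter.

Apply Proposition 5.1 successively with $M=M_1,M_2,\dots$, obtaining $n_k,J_k,u_k,b^{(k)},V^{(k)}$. The event in (iii) involves a finite number $K_k$ of the variables $V_i^{(k)}$. Choose
$$M_{k+1}\ge\max(2n_k,\,1/u_k,\,2K_k/c).$$
The intervals $E_k=(u_k,1/M_k)$ are then disjoint, and different blocks use different widths.

*The innovations.* Put $V_i=\min_kV_i^{(k)}$. The minimum is attained almost surely, because $\sum_k\mathbf P(V_0^{(k)}<\infty)\le1$. We still have $\mathbf P(V_0\in A)\le|A|$.

Let $U_i=V_i$ if $V_i<\infty$. Otherwise, use $\theta_i'$ to draw $U_i$ from the probability measure proportional to $|A|-\mathbf P(V_0\in A)$. Then $U_i$ is uniform on $(0,1)$.

For a sequence of signs $\rho=(\rho_k)_{k\ge1}$, let $s_j^\rho(x)=\rho_k$ if $x\in E_k$ and $|j|\le J_k$, and let $s_j^\rho(x)=1$ in all other cases. Define
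$$\xi_t^\rho=\sum_{j\in\mathbf Z}\varepsilon_{t-j}\,Q_j(U_{t-j})\,s_j^\rho(V_{t-j}).$$
The sign $\varepsilon_0$ is independent of $\mathcal F_{-1}\vee\sigma(U_0,V_0)$. Hence $\xi^\rho$ is regular and $|P_0(\xi^\rho_j)|=Q_j(U_0)$. In case (A), it is a sequence of martingale differences with a symmetric law.

The coefficient of $\rho_k$ in $\xi^\rho$ is
$$\xi_t^{(k)}=\sum_{|j|\le J_k}\varepsilon_{t-j}Q_j(V_{t-j})\mathbf 1_{\{V_{t-j}\in E_k\}} .$$
At a given time $i$, some $V_i^{(k')}$ with $k'>k$ is finite with probability at most $1/M_{k+1}$. Write $w_k(a,\xi)=w(S(a,\xi);3n_k,11/M_k)$. By (iii) and the choice of $M_{k+1}$,
$$\mathbf P\big(w_k(\nabla b^{(k)},\xi^{(k)})>cv_{n_k}\big)\ge c/2.\tag{15}$$
By stationarity, (15) is unchanged if $b^{(k)}$ is translated.

*The filter.* In case (A), add one further bump of each width $m\ge1$, with amplitude chosen so that the total mass at width $m$ is $v_m^2/m^2$. Let $b^{(0)}$ be the sum of these extra bumps.

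Translate the blocks $b^{(k)}$, and the extra bumps if any, so that they lie one after another in $[0,\infty)$ with rapidly increasing gaps. Inside $b^{(k)}$, the ratio of a gap to a width is at least $M_k/4$. We can therefore meet the separation hypothesis of Lemma A.1 in the Appendix. For a second sequence of signs $\rho'$, set
$$a^{\rho'}=\nabla\Big(b^{(0)}+\sum_{k\ge1}\rho_k'b^{(k)}\Big)\ \text{ in case (A)},\qquad a^{\rho'}=a+\nabla\sum_{k\ge1}\rho_k'b^{(k)}\ \text{ in case (B)},$$
where, in case (B), $a$ is the given filter.

By Lemma A.1, in case (A) the filter $a^{\rho'}$ is causal and $v_n(a^{\rho'})\sim\sqrt{\Gamma}\,v_n$, with $\Gamma>0$. In case (B), $a^{\rho'}-a$ is causal and $v_n(a^{\rho'}-a)=o(v_n)$.

*The choice of signs.* With all other signs fixed, bilinearity gives
$$S(\nabla b^{(k)},\xi^{(k)})=\frac14\sum_{\rho_k,\rho_k'=\pm1}\rho_k\rho_k'\,S(a^{\rho'},\xi^\rho).$$
Since $w$ is a seminorm in its first argument, (15) implies
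$$\iint\mathbf P\big(w_k(a^{\rho'},\xi^\rho)>cv_{n_k}\big)\,d\rho\,d\rho'\ge c/8\qquad\text{for every }k,\tag{16}$$
where the signs are integrated against the uniform product measure. The integrand is measurable, because $S_t(a^{\rho'},\xi^\rho)$ is $\mathbf L^2$-continuous in $(\rho,\rho')$ by Proposition 2.1.

Suppose that the invariance principle held for every pair $(\rho,\rho')$. The limit has continuous paths, and $M_k\to\infty$, so the integrand in (16) would tend to $0$ everywhere. This contradicts (16), by dominated convergence. Hence the invariance principle fails for some pair. In case (A), we finally divide the filter by $\sqrt\Gamma$, so that its normalization is equivalent to $v_n$.

### 5.5. Proofs of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* Condition (C) is preserved when $Q$ decreases or $(v_n)$ is replaced by an equivalent positive sequence. So (a) implies (b) by Theorem 3.1. Clearly (b) implies (c).

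Assume (c). If $H>1/2$, then (a) holds by Remark 3.1, so let $H\le1/2$. Case (A) of Section 5.4 shows that (6) holds.

For the first part of (C), take i.i.d. symmetric innovations with quantile function $Q$. Take a causal filter $a$ with $v_n(a)\sim v_n$, which exists by Lemma A.1, and fix $i_0$ with $a_{i_0}\ne0$. Let $\nu$ be the first index maximizing $|\xi_i|$ over $1-i_0\le i\le n-i_0$. Reversing the sign of $\xi_\nu$ preserves the law of the sequence and changes $X_{\nu+i_0}$ by $2|a_{i_0}\xi_\nu|$ in absolute value. Therefore
$$\mathbf P\Big(\max_{i\le n}|\xi_i|>\epsilon v_n\Big)\le2\,\mathbf P\Big(\max_{k\le n}|X_k|>\epsilon|a_{i_0}|v_n\Big).$$
The right side tends to $0$ by (c). By independence, $n\mathbf P(|\xi_0|>\epsilon v_n)\to0$ for every $\epsilon>0$. Thus $Q(1/n)=o(v_n)$. ∎

*Proof of Theorem 3.3.* If $Q\in\mathbf L^2$ and (3) fails, then $H\le1/2$, and (i) is case (B) of Section 5.4.

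For (ii), partition $\mathbf Z$ into finite sets $I_r$ such that $\|\sum_{j\in I_r}Q_j\|_2\ge r$. This is possible because each $Q_j$ is in $\mathbf L^2$ and their sum is not. Take uniform variables $U_i$ and symmetric signs $\varepsilon_i^{(r)}$, all independent, and put
$$\xi=\sum_r\xi^{(r)},\qquad\xi_k^{(r)}=\sum_{j\in I_r}\varepsilon_{k-j}^{(r)}Q_j(U_{k-j}).$$
These innovations are ergodic and have the required projections.

Suppose that the series $X_k$ converge in probability. Reversing the sign of $\xi^{(r)}$ preserves the law of $\xi$, so
$$\mathbf P\big(|S_n(a,\xi^{(r)})|>xv_n\big)\le2\,\mathbf P\big(|S_n(a,\xi)|>xv_n\big).$$
By the last step of Section 5.2, $S_n(a,\xi^{(r)})/v_n$ converges to a centred normal law with variance at least $r^2$. Letting $r\to\infty$, we get $\liminf_n\mathbf P(|S_n|>xv_n)\ge1/2$ for every $x$. ∎

### 5.6. Proofs of Corollaries 3.1 and 3.2

*Proof of Corollary 3.1.* We first check that (3) and (4) are equivalent. This is immediate for $H\ge1/2$. For $H<1/2$, it follows from Fubini's theorem and
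$$Q(u)\le\bar Q(u)\le\tfrac12u^{-1/2}\int_0^uQ(s)s^{-1/2}ds .$$
Necessity is now Theorem 3.3.

For sufficiency, we show that (3) implies (C). When $H>1/2$, this is Remark 3.1. Otherwise, the assumption on $v_n$ gives $\Lambda(L,N)\le C\sum_{i\ge L}2^{-iH}q_i$, so (6) holds. Also, (3) gives $\bar Q(u)=o(u^{-H})$. Since $n^H=O(v_n)$, we obtain $Q(1/n)=o(v_n)$. ∎

*Proof of Corollary 3.2.* Let $T_i^2=\int_0^{2^{-i}}Q^2$. For $H=1/2$, condition (4) means that $\sum_iT_i<\infty$. By Fubini's theorem,
$$\sum_{i\ge3}i(\log i)^\gamma T_i^2\le C\int_0^{1/8}Q^2(u)\,|\log u|^2(\log|\log u|)^\gamma\,du .$$
Splitting according to whether $Q(u)\le u^{-1/4}$ shows that the right side is finite when $\int_0^1\psi_\gamma(Q)<\infty$. For $\gamma>1$, the Cauchy–Schwarz inequality then gives $\sum_iT_i<\infty$.

For $\gamma=1$, take a quantile function that is given near $0$ by
$$Q(u)=\frac{u^{-1/2}}{x^{3/2}\,\log x\,\log\log x},\qquad x=|\log u| .$$
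Then $\int_0^1\psi_1(Q)<\infty$, while $T_i\asymp(i\log i\log\log i)^{-1}$ is not summable. Apply Theorem 3.3(i) with $a=\mathbf 1_{\{0\}}$, $Q_0=Q$ and $Q_j=0$ for $j\neq0$. The innovations are martingale differences, and $\|S_n(e,\xi)\|_2=v_n(e)\|\xi_0\|_2=o(\sqrt n)$. ∎

## Appendix: The normalization of a sum of bumps

**Lemma A.1.** *Let $(v_n)$ be a positive sequence satisfying (1) with $H\le1/2$. Let $b$ be a sum of bumps with amplitudes $\lambda_i$, widths $m_i$ and centres $o_i$, $i\ge1$, with finitely many bumps of each width. Let $\delta_i$ be the distance from $[o_i-11m_i,o_i+11m_i]$ to the union of the other such intervals. Assume that $\delta_i>0$ and $\delta_i/m_i\to\infty$. Assume also that the masses $\mu_m$ satisfy $m^2\mu_m/v_m^2\to\alpha\in[0,\infty)$. Then $\nabla b\in\ell^2$ and*
$$\frac{v_t(\nabla b)^2}{v_t^2}\to\alpha\Gamma\qquad\text{as }t\to\infty,$$
*where*
$$\Gamma=\int_0^\infty x^{2H-1}g(1/x)\,dx\in(0,\infty),\qquad g(z)=\int_{\mathbf R}\big(\varphi(y+z)-\varphi(y)\big)^2dy .$$

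*Proof.* We have $v_t(\nabla b)^2=\sum_x(b_{x+t}-b_x)^2$. Put
$$g_m(t)=\frac1m\sum_{x\in\mathbf Z}\Big(\varphi\Big(\frac{x+t}m\Big)-\varphi\Big(\frac xm\Big)\Big)^2 .$$
Since $\varphi$ is Lipschitz with compact support, $g_m(t)\le C\min(1,t^2/m^2)$, and $g_m(t)=g(t/m)+O(1/m)$ uniformly in $t$.

The diagonal part of $\sum_x(b_{x+t}-b_x)^2$ is $D_t=\sum_m\mu_mm\,g_m(t)$. By (5) and dominated convergence,
$$\frac{D_t}{v_t^2}=\frac1t\sum_{m\ge1}\frac{m^2\mu_m}{v_m^2}\cdot\frac{v_m^2}{v_t^2}\cdot\frac tm\,g_m(t)\to\alpha\Gamma .$$

If $\delta_i>t$, the increment at lag $t$ of the $i$th bump has support disjoint from those of all the other increments. The bumps themselves have disjoint supports, so
$$|v_t(\nabla b)^2-D_t|\le C\sum_{i:\,\delta_i\le t}\lambda_i^2m_i .$$
This sum has finitely many terms. Taking $t=1$ shows that $\nabla b\in\ell^2$.

Fix $\epsilon\in(0,1)$. For large $t$, every $i$ with $\delta_i\le t$ has $m_i\le\epsilon t$. By (5), the last sum is then at most
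$$C\sum_{m\le\epsilon t}\frac{v_m^2}{m}\le C\epsilon^Hv_t^2 .$$
Letting $\epsilon\to0$ completes the proof. ∎
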